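\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{The denominators of the directed\\ bond-animal generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_n(x)$ count the directed bond-animals on the square lattice that have $n$ vertical bonds. Rechnitzer showed that $B(x,y)=\sum H_n(x)y^n$ is not D-finite by finding a new cyclotomic factor in the denominator of each $H_{2k-2}$, and he conjectured a product formula for the whole denominator. We prove that the denominator of $H_n$ divides this product for every $n$, and equals it for all sufficiently large $n$.

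We also show that $B(x,y)$ satisfies no algebraic differential equation in $y$. The one-variable series $B(z,\eta z)$ satisfies none either, whenever $\eta\neq0$ is not an algebraic unit. This covers every rational $\eta$ other than $0$ and $\pm1$.
\end{abstract}

\section{Introduction}
Directed animals are among the few large families of lattice animals for which exact enumeration has had some success. That success depends on whether one counts sites or bonds.

\begin{defn}
A \emph{directed bond-animal}, or simply an \emph{animal}, is a finite set of bonds of the square lattice, each of which can be reached from the origin by north and east steps along bonds of the set.
\end{defn}

Directed site-animals have an algebraic generating function \cite{Dhar,GV}, and so do some of their refinements \cite{BM}. No solution is known for bonds. Guttmann and Enting \cite{GE} proposed that the difficulty of such a model can be read from the denominators in its anisotropic generating function. Rechnitzer \cite{R1,R2,R3} turned this test into a method of proof. In \cite{R3} he used it to show that the anisotropic generating function of directed bond-animals is not D-finite. He also conjectured the exact form of its denominators.

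In this paper we prove that conjecture, apart from at most finitely many coefficients. We also replace linear differential equations by arbitrary algebraic ones, and pass from two variables to explicit one-variable specialisations.

Section~\ref{sec def} reviews what is known and states the results. Section~\ref{sec denom} determines the denominators, with one analytic estimate postponed to Appendix~\ref{sec app}. Section~\ref{sec da} deals with differential equations.

\section{Anisotropic and differentially algebraic generating functions}\label{sec def}

\begin{defn}
A formal power series $f(z)$ is \emph{D-algebraic} if $P(z,f,f',\dots,f^{(d)})=0$ for some non-zero polynomial $P$. It is \emph{D-finite} if $P$ can be taken to be linear in $f$ and its derivatives.
\end{defn}

Give each horizontal bond weight $x$ and each vertical bond weight $y$. The \emph{anisotropic generating function} of animals is
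\[
B(x,y)=\sum_{n\ge0}H_n(x)y^n ,
\]
and $B(x,y)=B(y,x)$ by reflection. The first coefficients are \cite{R3}
\[
H_0=\frac1{1-x},\qquad H_1=\frac1{(1-x)^3},\qquad H_2=\frac{1+2x+x^2-x^3}{(1-x)^5(1+x)} .
\]
We write $\Psi_k$ for the $k$th cyclotomic polynomial, with $\Psi_1=1-x$.

\begin{theorem}[from \cite{R1,R3}]\label{thm old}
Each $H_n$ is rational, and its reduced denominator $D_n$ is a product of cyclotomic polynomials. The polynomial $\Psi_k$ divides $D_{2k-2}$, and consequently $B(x,y)$ is not D-finite in $y$.
\end{theorem}

On the basis of series data, it is conjectured in \cite{R3} that $D_n$ equals
\[
\Pi_n(x)=(1-x)^{2n+1}\prod_{k=2}^{\lfloor n/2\rfloor+1}\Psi_k(x)^{\,n-2k+3}.
\]
It is also suggested there that $D_n\mid\Pi_n$ might be proved in the same way as the upper bounds for other models in \cite{R1,R2}. The harder matter is to exclude cancellation with the numerator. Our main result is the following.

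\begin{theorem}\label{thm main}
For every $n$, $D_n$ divides $\Pi_n$. For all sufficiently large $n$, $D_n=\Pi_n$.
\end{theorem}

We prove this by computing the leading term of $H_n$ at every root of unity other than $1$. The answer involves a simple particle system.

\begin{defn}
Let $A\subset\Z$ be finite. An element $j\in A$ is \emph{blocked} if $j+1\in A$, and \emph{free} otherwise. A \emph{move} first selects some $j\in A$. If $j$ is blocked, the move leaves $A$ unchanged and has weight $-x$. If $j$ is free, the move either leaves $A$ unchanged or replaces $j$ by $j+1$, in each case with weight $1$.

Let $a_{k,m}(x)\in\Z[x]$ be the total weight of the sequences of $m$ moves that lead from $\{0,\dots,k-1\}$ to a set of $k$ consecutive integers.
\end{defn}

\begin{theorem}\label{thm lead}
Let $\xi$ be a primitive $k$th root of unity, $k\ge2$. Then $H_n$ is regular at $\xi$ for $n<2k-2$, and for every $m\ge0$
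\begin{equation}\label{eq lead}
\lim_{x\to\xi}(1-x^k)^{m+1}H_{2k-2+m}(x)=
\frac{\xi^{\binom{k-1}{2}}\,a_{k,m}(\xi)}{k^3(1-\xi)^{2k-3+m}}\prod_{j=2}^{k-1}(1+\xi-\xi^2-\xi^j).
\end{equation}
\end{theorem}

For $k=2$ and $m=0,1,2$ the right-hand side is $\frac1{16},\frac1{16},\frac5{64}$. For $k=3$ and $m=0$ it is $-\frac19(1-\xi)^{-3}$. These values agree with the expressions for $H_2,H_3,H_4$ in \cite{R3}.

\begin{theorem}\label{thm nonzero}
There are only finitely many pairs $(k,m)$, with $k\geq2$ and $m\ge0$, for which $a_{k,m}$ vanishes at a primitive $k$th root of unity.
\end{theorem}

The case $m=0$ of \eqref{eq lead} is explicit enough to be reduced modulo a prime, and this leads to our second result. Recall that $\eta$ is an \emph{algebraic unit} if both $\eta$ and $1/\eta$ are algebraic integers.

\begin{theorem}\label{thm da}
Let $\eta$ be a non-zero complex number.
\begin{enumerate}
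\item[(i)] If $\eta$ is not an algebraic unit, then $B(z,\eta z)$ is not D-algebraic.
\item[(ii)] If $1/\eta$ is not an algebraic integer, then $\sum_nH_n(\eta)z^n$ is not D-algebraic.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor da}
The series $B(x,y)$ is not D-algebraic in $y$, even if the coefficients of the equation may be polynomials in $x$. The same holds for the anisotropic generating function of directed bond-animals on the hypercubic lattice of any dimension $d\ge2$.
\end{cor}

The closest recent work concerns the three-dimensional Ising model. Tu \cite{Tu} finds the first cyclotomic poles of its anisotropic free energy, and describes the highest later poles by a hard-core hopping operator, much as Theorem~\ref{thm lead} does here. He proves non-D-finiteness along rays whose slopes avoid a countable set of algebraic numbers, and leaves prescribed rational slopes open. Li, Li, Qi and Sun \cite{LLQS} exclude algebraic differential equations by linearising the equation at a first pole; Section~\ref{sec da} is a $p$-adic form of that argument. Other arithmetic obstructions at fixed parameter values appear in the work of Luo and Tian \cite{LT}.

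\section{The proof of Theorem~\ref{thm main}}\label{sec denom}
We first build animals column by column, in a basis that shows where poles arise. This gives Theorem~\ref{thm lead}. We then write $a_{k,m}(\xi)$ as a sum of integrals over unitary groups, and use this to prove Theorem~\ref{thm nonzero}. Throughout, $\rho=1/(1-x)$, and $[a,b]$ denotes an interval of integers when its ends are integers.

\subsection{Building animals column by column}
The vertical bonds between rows $j$ and $j+1$ form \emph{layer} $j$. Let $I$ be a finite interval of rows; its layers are those with $j,j+1\in I$. For $A\subseteq I$, consider the finite sets of bonds in $\Z_{\ge0}\times I$ such that
\begin{itemize}
\item every bond can be reached from $\{0\}\times A$ by north and east steps in the set, and
\item every layer of $I$ contains a bond of the set.
\end{itemize}
Denote their generating function by $C_I(X_A)$, where $X_A=\prod_{j\in A}X_j$. We extend $C_I$ linearly to multilinear polynomials in the $X_j$. Then $B=\sum_{b\ge0}C_{[0,b]}(X_0)$.

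Define linear operators by
\[
TX_A=\prod_{j\in A}(1+xX_j),\qquad
V_jX_A=\begin{cases}X_{A\cup\{j+1\}}&\text{if }j\in A,\\0&\text{otherwise.}\end{cases}
\]
For a set $L$ of layers, let $V_L$ apply the $V_j$, $j\in L$, in increasing order of $j$. Put $\phi_j=X_j-\rho$ and $\phi_A=\prod_{j\in A}\phi_j$. Then $T\phi_A=x^{|A|}\phi_A$. The operator $V_j$ acts only on rows $j$ and $j+1$, where
\begin{equation}\label{eq V}
V_j1=V_j\phi_{j+1}=0,\qquad V_j\phi_j=(\rho+\phi_j)(\rho+\phi_{j+1}),\qquad
V_j(\phi_j\phi_{j+1})=-x\rho\,V_j\phi_j .
\end{equation}
So $V_L\phi_A=\sum_{A'}v_L(A,A')\phi_{A'}$, where $v_L(A,A')\in\Z[\rho]$ and $A'\subseteq A\cup(L+1)$.

Let $c_I(A)=C_I(\phi_A)$. If $|I|=1$, then $c_I(\emptyset)=1$ and $c_I(I)=0$. If $|I|\ge2$, then $c_I(A)$ is divisible by $y^{|I|-1}$, and it vanishes unless $\min I\in A$. Hence
\begin{equation}\label{eq B}
B=\rho+\sum_{I\ni0}c_I(\{0\}).
\end{equation}

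\begin{lemma}\label{lem rec}
We have
\begin{equation}\label{eq rec}
(1-x^{|A|})\,c_I(A)=\sum_{L\ne\emptyset}y^{|L|}\sum_{A'}v_L(A,A')\,x^{|A'|}\sum_{I_1,I_2,\dots}\ \prod_l c_{I_l}(A'\cap I_l).
\end{equation}
Here $L$ ranges over sets of layers of $I$. The last sum is over the partitions of $I$ into intervals, including the trivial one, whose separating layers all belong to $L$.
\end{lemma}
\begin{proof}
Let $L$ be the set of layers that contain a bond in column $0$. Then $V_L$ checks that these bonds can be reached, and records the vertices reached in that column. The operator $T$ chooses the horizontal bonds leaving those vertices. The remaining bonds, shifted one step west, have these choices as their sources. The layers that they leave empty must lie in $L$, and cut $I$ into independent intervals. Therefore
\[
C_I=\sum_Ly^{|L|}\sum_{I_1,I_2,\dots}(C_{I_1}\otimes C_{I_2}\otimes\cdots)\,T\,V_L .
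\]
Apply this to $\phi_A$, and move the term $L=\emptyset$ to the left.
\end{proof}

By induction on the power of $y$, the coefficients of $c_I(A)$ are rational in $x$, with poles only at roots of unity. The pole at $1$ is easy to treat directly.

\begin{lemma}\label{lem one}
The pole of $H_n$ at $x=1$ has order exactly $2n+1$.
\end{lemma}
\begin{proof}
Mark the origin and the ends of the vertical bonds. The horizontal bonds split into at most $2n+1$ runs, each going east from a marked vertex until it stops or meets another. The animal is determined by the lengths of the runs and a bounded number of further choices. So $H_n=O(\rho^{2n+1})$ as $x\to1^-$. The animals with one bond in each of the layers $0,\dots,n-1$ already contribute $\rho^{2n+1}$.
\end{proof}

\subsection{The terms that cause $\Psi_k(x)$}
Fix a primitive $k$th root of unity $\xi$, with $k\ge2$. For $s\ge0$, let $\M_s$ be the ring of series $f=\sum f_n(x)y^n$ in which each $f_n$ is rational, with a pole of order at most $\max(n-s,0)$ at $\xi$. The \emph{top part} of $f\in\M_s$ is
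\[
[f]_s=\sum_{p\ge1}t^p\lim_{x\to\xi}(1-x^k)^pf_{s+p}(x).
\]
It vanishes if $f\in\M_{s+1}$. We have $y\M_s\subset\M_{s+1}\subset\M_s$ and $[yf]_{s+1}=[f]_s$. Adding pole orders also shows that
\begin{equation}\label{eq prod}
f\in\M_s,\quad g\in\M_{s+1},\quad g_0=0\qquad\Longrightarrow\qquad fg\in\M_{s+1}.
\end{equation}

\begin{lemma}\label{lem bound}
Every $c_I(A)$ lies in $\M_{k-2}$. It lies in $\M_{k-1}$ if $k\nmid|A|$, and in $\M_{2k-2-|A|}$ if $|A|\le k$.
\end{lemma}
\begin{proof}
We may assume that $A\ne\emptyset$, and use induction on the power of $y$. By the first claim, the right-hand side of \eqref{eq rec} lies in $\M_{k-1}$. This settles the first two claims when $k\nmid|A|$. If $k$ divides $|A|$, then $|I|\ge k$, so the right-hand side is also divisible by $y^{k-1}$. Dividing it by $1-x^{|A|}$ therefore gives an element of $\M_{k-2}$.

Finally let $|A|<k$. Since $|A'|\le|A|+|L|$, each factor in \eqref{eq rec} lies in $\M_s$ with $s=\max(2k-2-|A|-|L|,\,k-2)$. Multiplying by $y^{|L|}$ gives the last claim.
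\end{proof}

It follows from \eqref{eq B} that $B\in\M_{2k-3}$, so the pole of $H_n$ at $\xi$ has order at most $\max(n-2k+3,0)$. We now compute the top part of $B$. Let
\[
S=\lim_{x\to\xi}(1-x^k)\,[y^{k-1}]\,c_I(I),\qquad I=[0,k-1].
\]

\begin{lemma}\label{lem top}
We have $\displaystyle[B]_{2k-3}=\frac Sk\sum_{m\ge0}\frac{a_{k,m}(\xi)}{(1-\xi)^m}\,t^{m+1}$.
\end{lemma}
\begin{proof}
For $1\le|A|\le k$, put $\gamma(A)=\sum_{I\supseteq A}[c_I(A)]_{2k-2-|A|}$. Only finitely many $I$ contribute to each power of $t$. Write $\gamma_i=\gamma([0,i-1])$, so that $[B]_{2k-3}=\gamma_1$.

First take $A=[0,i-1]$ with $i<k$. By Lemma~\ref{lem bound}, a term of \eqref{eq rec} has zero top part unless one of its factors has $|A'\cap I_l|=i+|L|\le k$. By \eqref{eq V}, this forces $L=[i-1,i'-2]$ and $A'=[0,i'-1]$ for some $i<i'\le k$. In that case $v_L(A,A')=1$ and the partition is trivial. Hence
\[
(1-\xi^i)\gamma_i=\sum_{i<i'\le k}\xi^{i'}\gamma_{i'} .
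\]
Descending induction shows that the right-hand side equals $\gamma_{i+1}$. So
\[
\gamma_1=\gamma_k\Big/\prod_{i=1}^{k-1}(1-\xi^i)=\gamma_k/k .
\]

Now take any $A$ with $|A|=k$, and let $Q=\sum Q_ny^n$ be the right-hand side of \eqref{eq rec}. Then
\[
[c_I(A)]_{k-2}=t\,Q_{k-1}(\xi)+t\,[Q]_{k-1}.
\]
The first term is $tS$ if $I=A$, and is zero otherwise. Only the sets $L=\{j\}$ contribute to the second. For these, $|A'|\le k+1<2k$ and there are at most two factors. By Lemma~\ref{lem bound}, one factor must have a set of size exactly $k$. By \eqref{eq prod} the other, if present, must have a non-zero constant term in $y$. It is then the factor $c_{I_l}(\emptyset)=1$ of a single row.

Thus $|A'|=k$, and $A'$ lies in one interval $I'$ of the partition. Given $j$ and $A'$, every interval $I'\supseteq A'$ occurs exactly once, namely for $I=I'\cup\{j,j+1\}$. Summing over $I$ gives
\[
\gamma(A)=tS\cdot\mathbf 1_{A\text{ is an interval}}+t\sum_{j\in A}\ \sum_{|A'|=k}v_{\{j\}}(A,A')\big|_{x=\xi}\;\gamma(A').
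\]
By \eqref{eq V}, the coefficients in this sum are $\rho$ times the weights of the moves from $A$ to $A'$. Iterating the equation proves the lemma.
\end{proof}

\begin{lemma}\label{lem source}
We have $\displaystyle S=\frac{\xi^{\binom{k-1}2}}{k^2(1-\xi)^{2k-3}}\prod_{j=2}^{k-1}(1+\xi-\xi^2-\xi^j)$.
\end{lemma}
\begin{proof}
At order $y^{k-1}$ there is exactly one bond in each layer. Once the columns of these bonds are fixed, the sum over horizontal bonds factorises over the rows. Since $\phi_j=X_j-\rho$, each row contributes its weight with a source in column $0$, minus $\rho$ times its weight without that source.

Let $a$ be the column of the vertical bond that enters a row, and $b$ the column of the one that leaves it. The bottom row contributes $\rho x^b$. The top row contributes $\rho^2(1-x^{a+1})-\rho^2=-\rho^2x^{a+1}$. Any other row contributes
\[
R(a,b)=\begin{cases}\rho^2(x^b-x^{a+1})&\text{if }b<a,\\
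\rho^2(1-x^{a+1})x^{b-a}-\rho^2x^{b-a}=-\rho^2x^{b+1}&\text{if }b\ge a.\end{cases}
\]
Summing geometric series, we find
\[
\sum_{a\ge0}s^aR(a,b)=\frac{\rho^2s\,(1+x-x^2-sx)}{(1-s)(1-sx)}\,(sx)^b-\frac{\rho^2x}{1-s}\,x^b .
\]
Start from $s=x$ and apply this $k-2$ times. The result is a combination of the functions $x^{ib}$, $1\le i\le k-1$, with coefficients regular at $\xi$. The top row turns $x^{ib}$ into $-\rho^2x/(1-x^{i+1})$. This is singular at $\xi$ only for $i=k-1$, which arises only by taking the first term at every step. So
\[
S=\frac{-\xi}{(1-\xi)^{2k-1}}\prod_{i=1}^{k-2}\frac{\xi^i(1+\xi-\xi^2-\xi^{i+1})}{(1-\xi^i)(1-\xi^{i+1})}.
\]
Now use $\prod_{i=1}^{k-1}(1-\xi^i)=k$ and $-\xi(1-\xi^{-1})=1-\xi$.
\end{proof}

Lemmas~\ref{lem bound}, \ref{lem top} and \ref{lem source} prove Theorem~\ref{thm lead}.

\subsection{Counting sequences of moves}
We use standard facts on the Schur functions $s_\lambda$, for which see \cite{Mac}. Let $h_\lambda$ be the product of the hook lengths of $\lambda$.

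Let $U$ be a Haar-distributed unitary matrix of size $k+r$, and put
\[
Y_r=\sum_{i\le k,\ j\le k-1}|U_{ij}|^2,\qquad\text{so that}\quad 0\le Y_r\le k-1 .
\]
Then $Y_r=\operatorname{tr}(PUP'U^*)$ for projections $P,P'$ of ranks $k$ and $k-1$. We have $p_1^j=\sum_{|\lambda|=j}j!\,s_\lambda/h_\lambda$, where $p_1=s_{(1)}$, and $\E\,s_\lambda(PUP'U^*)=s_\lambda(P)s_\lambda(P')/s_\lambda(1^{k+r})$. Hence
\begin{equation}\label{eq mom}
\frac{\E Y_r^j}{j!}=\sum_{|\lambda|=j}\frac{s_\lambda(1^k)\,s_\lambda(1^{k-1})}{h_\lambda\,s_\lambda(1^{k+r})},
\end{equation}
where $\lambda$ has at most $k-1$ parts. In particular
\begin{equation}\label{eq var}
\E Y_r=\frac{k(k-1)}{k+r},\qquad \operatorname{Var}Y_r=\frac{k(k-1)r(r+1)}{(k+r)^2((k+r)^2-1)} .
\end{equation}

\begin{lemma}\label{lem sum}
Put $\Delta=-1-\xi$ and $N_r=m-kr$. Then $a_{k,m}(\xi)=\sum_{0\le r\le m/k}w_rP_r$, where
\[
w_r=\frac{m!\,k^{N_r}}{N_r!}\prod_{i=0}^{k-1}\frac{i!}{(r+i)!},\qquad P_r=\E\Big(1+\frac{\Delta Y_r}{k}\Big)^{N_r}.
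\]
Moreover $|P_r|\le1$.
\end{lemma}
\begin{proof}
Encode the set $\{\lambda_i+k-i:1\le i\le k\}$ by the partition $\lambda$. Intervals correspond to the rectangles $(r^k)$. Define symmetric polynomials in $z_1,\dots,z_k$ by
\[
G_\lambda=\det\big(z_j^{\lambda_i}(z_j-\Delta)^{k-i}\big)\big/\det\big(z_j^{k-i}\big).
\]
Determinants of this kind occur for Grothendieck polynomials and their duals, and in the exclusion process \cite{AY,MS}. We need only two properties, which we prove directly.

First, multiplication by $p_1=z_1+\dots+z_k$ gives the sum of the $k$ expressions in which one $\lambda_i$ is increased by $1$. If $\lambda_i=\lambda_{i-1}$, the new $i$th row is row $i-1$ plus $\Delta$ times the old row $i$, so that expression is $\Delta G_\lambda$. Since $1+\Delta=-\xi$, multiplication by $k+p_1$ acts on the $G_\lambda$ exactly as one move does. Also $G_\emptyset=1$.

Second, define a linear functional $\Lambda$ by $\Lambda(s_{\lambda+(r^k)})=s_\lambda(\Delta,\dots,\Delta,0)$ for $\lambda_k=0$. We claim that $\Lambda(G_\lambda)$ is $1$ if $\lambda$ is one of the $(r^k)$, and $0$ otherwise. Multiplication by $z_1\cdots z_k$ preserves $\Lambda$ and adds $1$ to every $\lambda_i$, so we may suppose that $\lambda_k=0$. Then $G_\lambda$ is a combination of the $s_\mu$ with $\mu_k=0$, and $\Lambda(G_\lambda)=G_\lambda(\Delta,\dots,\Delta,0)$. Up to sign, $G_\lambda$ is the determinant of the divided differences of its row functions. If $\lambda_1>0$, all divided differences of $z^{\lambda_1}(z-\Delta)^{k-1}$ at these points vanish. This proves the claim.

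Together, the two properties give
\[
a_{k,m}(\xi)=\Lambda\big((k+p_1)^m\big)=\sum_{r}\ \sum_{\substack{\lambda_k=0\\|\lambda|\le N_r}}\frac{m!\,k^{N_r-|\lambda|}\,\Delta^{|\lambda|}s_\lambda(1^{k-1})}{(N_r-|\lambda|)!\;h_{\lambda+(r^k)}} .
\]
The hook-content formula, applied to $s_{\lambda+(r^k)}(1^k)=s_\lambda(1^k)$, shows that
\[
h_{\lambda+(r^k)}=h_\lambda\,\frac{s_\lambda(1^{k+r})}{s_\lambda(1^k)}\prod_{i=0}^{k-1}\frac{(r+i)!}{i!}.
\]
By \eqref{eq mom} and the binomial theorem, the inner sum is therefore $w_rP_r$. Finally, $1+\Delta Y_r/k$ is a convex combination of $1$ and $-\xi$, so $|P_r|\le1$.
\end{proof}

\subsection{Analysing the zeros}
If $a_{k,m}$ vanishes at one primitive $k$th root of unity, then it vanishes at all of them. We may therefore choose $\xi$ close to $-1$, and write
\[
\xi=-e^{\ii u/k}.
\]
Let $u_1=\pi$ if $k$ is odd, $u_1=2\pi$ if $4\mid k$, and $u_1=4\pi$ otherwise. The choice $u=u_1$ gives a primitive root. So does $u=\ell u_1$, for any odd $\ell$ coprime to $k$.

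The sum in Lemma~\ref{lem sum} does oscillate. When $m$ is of order $k^2$ it is close to a theta function, and we shall show that two well chosen values of $u$ cannot both give zeros. We need the following estimate, which is proved in Appendix~\ref{sec app}.

\begin{lemma}\label{lem est}
Fix $K\ge1$. Let $k$ be large and $1\le u\le k^{1/5}$. There is a function $\Phi$, depending only on $k,m,u$, with the following property. For every integer $r\geq0$ with $k^2/K\le N_r\le Kk(k+r)$,
\[
P_r=\exp\big(\Phi(r)+O(u^4/k^2)\big).
\]
Moreover $\Phi$ is analytic in the disc $|z-r|\le(k+r)/4$, and there
\[
\Phi(z)=\ii uE(z)-\tfrac12u^2W(z)+O(u^3/k),
\]
where
\[
E(z)=\frac{(m-kz)(k-1)}{k(k+z)},\quad
W(z)=\frac{(m-kz)(k-1)(z+1)}{k^2(k+z)^2}+\frac{(m-kz)^2(k-1)z(z+1)}{k^3(k+z)^2((k+z)^2-1)} .
\]
The implied constants depend only on $K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm nonzero}]
Suppose that there is an infinite sequence of pairs $(k,m)$ for which $a_{k,m}(\xi)=0$. For each pair choose $r_0$ to maximise $w_r$, with $w_r=0$ outside $0\le r\le m/k$. Passing to a subsequence, we may assume that $r_0/k\to\sigma\in[0,\infty]$, and that $k$ is either constant or tends to infinity. We have
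\begin{equation}\label{eq ratio}
\frac{w_{r+1}}{w_r}=\prod_{i=1}^k\frac{N_r+1-i}{k(r+i)},\qquad\text{and hence}\qquad
\frac{w_{r+1}w_{r-1}}{w_r^2}\le\frac r{r+k}.
\end{equation}
As $r/(r+k)\le e^{-k/(r+k)}$, it follows that
\begin{equation}\label{eq tail}
w_{r_0+d}\le w_{r_0}\exp\Big(-\frac{k|d|(|d|-1)}{2(k+r_0+|d|)}\Big).
\end{equation}
Let $\Gamma_r=((r+1)\cdots(r+k))^{1/k}$. By \eqref{eq ratio} and the choice of $r_0$,
\begin{equation}\label{eq N}
N_{r_0}\le k\Gamma_{r_0}+k,\qquad\text{and}\qquad N_{r_0}\ge k\Gamma_{r_0-1}-k\quad\text{if }r_0\ge1 .
\end{equation}
In particular, if $k$ is constant then $\sigma=\infty$. We shall also use
\[
E'(z)=-\frac{(k-1)(m+k^2)}{k(k+z)^2}.
\]

\medskip\noindent\emph{Case 1: $\sigma=\infty$.} Put $\omega=r_0/k$. By \eqref{eq tail}, the terms with $|r-r_0|>\omega^{2/3}$ have total weight $o(w_{r_0})$. For the other terms, $N_r\sim kr$ by \eqref{eq N}. To obtain a contradiction, it is enough to show that these terms satisfy $P_r=P_{r_0}+o(1)$ uniformly, with $P_{r_0}$ bounded away from zero.

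Suppose first that $k$ is constant. By \eqref{eq mom} and the Cauchy identity,
\[
\frac{\E(rY_r)^j}{j!}\longrightarrow\sum_{|\lambda|=j}s_\lambda(1^k)s_\lambda(1^{k-1})=\binom{k(k-1)+j-1}{j}.
\]
So $rY_r$ converges in law to a gamma variable of shape $k(k-1)$. The integrand of $P_r$ is bounded, and therefore $P_r\to(1-\Delta)^{-k(k-1)}\ne0$.

If $k\to\infty$, take $u=u_1$ in Lemma~\ref{lem est}. In our range $W(r)\to2$ and $E'=O(1/\omega)$. Hence $P_r=\exp(\ii u_1E(r_0)-u_1^2)+o(1)$, as required.

\medskip\noindent\emph{Case 2: $\sigma=0$.} Take $u=u_1$. By \eqref{eq ratio}, there are two consecutive indices $r,r+1$, one of them $r_0$, outside which the total weight is $o(w_{r_0})$. For these indices, $N_r=O(k^2)$ by \eqref{eq N}. The function $Y\mapsto(1+\Delta Y/k)^{N_r}$ thus has bounded derivative for $0\le Y\le k$. Also $\operatorname{Var}Y_r\to0$ by \eqref{eq var}. It follows that
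\[
P_r=(1+\Delta\,\E Y_r/k)^{N_r}+o(1)=e^{\ii u_1E(r)}+o(1),
\]
and likewise for $r+1$.

The sum can vanish only if $w_{r+1}/w_r\to1$ and the two phases become opposite. Since $\Gamma_r/k\to1/e$, the first condition gives $m/k^2\to1/e$. Then $E(r+1)-E(r)\to-(1+1/e)$. But $u_1(1+1/e)$ is not an odd multiple of $\pi$, so the second condition fails.

\medskip\noindent\emph{Case 3: $0<\sigma<\infty$.} By \eqref{eq N} and Jensen's inequality,
\begin{equation}\label{eq nu}
\frac{N_{r_0}}{k^2}\longrightarrow\nu=\exp\int_0^1\log(\sigma+s)\,ds\ \le\ \sigma+\frac12 .
\end{equation}
So $m/k^2\to\nu+\sigma$. Uniformly for complex $z$ near $\sigma$, we have $W(kz)\to h(z)+h(z)^2$, where $h(z)=(\nu+\sigma-z)z/(1+z)^2$. Therefore
\begin{equation}\label{eq lim}
-E'(r_0)\to\chi=\frac{1+\sigma+\nu}{(1+\sigma)^2},\qquad
kW'(r_0)\to(1+2h(\sigma))\,\frac{\nu(1-\sigma)-\sigma(1+\sigma)}{(1+\sigma)^3},
\end{equation}
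and $h(\sigma)>0$.

Define real numbers $b,\beta$ by $w_{r_0\pm1}/w_{r_0}=e^{-b\pm\beta}$. Then $|\beta|\le b$, and \eqref{eq ratio} gives $2b\to\log(1+1/\sigma)+1/\nu>0$. It also shows that the third differences of $\log w_r$ are $O(1/k)$ for $|r-r_0|=o(k)$. So, for $|d|\le k^{1/3}$,
\[
w_{r_0+d}/w_{r_0}=\exp\big(-bd^2+\beta d+O(|d|^3/k)\big).
\]
Let $u\le k^{1/5}$ be any positive value that gives a primitive root. In the disc of Lemma~\ref{lem est} we have $\Phi=O(uk)$. Cauchy's estimates give, for the same $d$,
\begin{gather*}
P_{r_0+d}/P_{r_0}=\exp\big(\Phi'(r_0)d+O(u(1+d^2)/k)\big),\\
\Phi'(r_0)=\ii uE'(r_0)-\tfrac12u^2W'(r_0)+O(u^3/k^2).
\end{gather*}
In particular $\operatorname{Re}\Phi'(r_0)=o(1)$. The terms with $|d|>k^{1/3}$ are negligible: by \eqref{eq tail} their total weight is at most $w_{r_0}e^{-ck^{2/3}}$ for some $c>0$, while $|P_{r_0}|\ge e^{-O(k^{2/5})}$. Hence
\[
0=\frac{a_{k,m}(\xi)}{w_{r_0}P_{r_0}}=\Theta_b\big(\beta+\Phi'(r_0)\big)+O(u/k),\qquad
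\Theta_b(z)=\sum_{d\in\Z}e^{-bd^2+zd}.
\]
By Jacobi's triple product, the zeros of $\Theta_b$ are simple, and they are the points $(2p+1)b+(2q+1)\pi\ii$ with $p,q\in\Z$. The function is $2\pi\ii$-periodic, the real part of its argument is bounded, and $b$ has a positive limit. So $\beta+\Phi'(r_0)$ lies within $O(u/k)$ of one of these zeros.

Take $u=u_1$ and compare imaginary parts. We find that $u_1\chi$ is an odd multiple of $\pi$, and so
\begin{equation}\label{eq four}
4\chi\in\Z .
\end{equation}
Next choose a prime $\ell\nmid k$ with $k^{1/7}\le\ell\le k^{1/6}$. This is possible for large $k$, because $k$ has at most seven prime factors that are this large. Put $u_2=\ell u_1$. Comparing real parts for $u_1$ and $u_2$, and subtracting, shows that
\[
\tfrac12(u_2^2-u_1^2)\,W'(r_0)
\]
lies within $O(u_2/k)$ of $2b\Z$. This quantity tends to zero, so it is itself $O(u_2/k)$. Thus $kW'(r_0)=O(1/u_2)\to0$.

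By \eqref{eq lim} we now have $\nu(1-\sigma)=\sigma(1+\sigma)$. Hence $\sigma<1$ and $\chi=1/(1-\sigma^2)$. The inequality in \eqref{eq nu} becomes $4\sigma^2+\sigma\le1$, which forces $\sigma<2/5$. Therefore $1<\chi<25/21<5/4$, contradicting \eqref{eq four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
All poles of $H_n$ are roots of unity, so Lemma~\ref{lem one} and Theorem~\ref{thm lead} show that $D_n\mid\Pi_n$. The product in \eqref{eq lead} is empty for $k=2$. For $k\ge3$ it is non-zero, by an observation from \cite{R3}:
\[
|1+\xi-\xi^2|^2=1+4(\operatorname{Im}\xi)^2>1 .
\]
So for $2\le k\le n/2+1$, the exponent of $\Psi_k$ in $D_n$ is $n-2k+3$ if and only if $a_{k,n-2k+2}(\xi)\ne0$. By Theorem~\ref{thm nonzero}, this fails for only finitely many pairs $(k,n)$.
\end{proof}

\section{The proof of Theorem~\ref{thm da}}\label{sec da}
We first show that infinitely many poles survive reduction modulo any given prime.

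\begin{lemma}\label{lem modp}
Let $p$ be a prime. For infinitely many $k$, the reduction of $H_{2k-2}$ modulo $p$ has a simple pole at an element of order $k$ in $\overline{\mathbb F}_p^{\,\times}$.
\end{lemma}
\begin{proof}
Fix an odd prime $\ell\ne p$, and let $\zeta\in\overline{\mathbb F}_p$ have order $k=\ell^a$. For infinitely many $a\ge2$ we have $\zeta\notin\mathbb F_p(\zeta^\ell)$, since the fields $\mathbb F_p(\zeta)$ grow without bound. The field $\mathbb F_p(\zeta^\ell)$ contains the $\ell$th roots of unity, so $1,\zeta,\dots,\zeta^{\ell-1}$ are then linearly independent over it. In this basis each power of $\zeta$ has one non-zero coordinate, while $1+\zeta-\zeta^2$ has three. So $1+\zeta-\zeta^2$ is not a power of $\zeta$.

Lift $\zeta$ to a primitive $k$th root of unity $\xi\in\overline{\Q}_p$. Since $D_{2k-2}\mid\Pi_{2k-2}$, the function $(1-x^k)H_{2k-2}$ is an integer polynomial divided by a product of the $\Psi_j$ with $j<k$. This denominator is a unit at $\xi$. By \eqref{eq lead} with $m=0$, so is the value of the function. The lemma follows, because $\zeta$ is a simple zero of $1-x^k$.
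\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm da}]
In part (i), the symmetry of $B$ and a rescaling of $z$ allow us to replace $\eta$ by $1/\eta$. So in both parts we may assume that $1/\eta$ is not an algebraic integer. Then $\Q(\eta)$ embeds in a finite extension of some $\Q_p$ in such a way that $|\eta|_p<1$. Let $\mathcal O$ be the ring of integers of this extension, and $\varpi$ a uniformiser. The series in question is
\[
F(z)=\sum_{n\ge0}\eta^nz^{\epsilon n}H_n(z),
\]
where $\epsilon=1$ in part (i) and, by symmetry, $\epsilon=0$ in part (ii). The sum converges $\varpi$-adically in $\mathcal O[[z]]$.

Write $f^{[i]}=f^{(i)}/i!$. These operations preserve $\mathcal O[[z]]$. They also preserve the ring of rational functions whose numerators lie in $\mathcal O[z]$ and whose denominators are products of $\Psi_j$ with $j$ in a given set.

Suppose that $P(z,F^{[0]},\dots,F^{[d]})=0$ with $P\neq0$. This is a linear relation between series with coefficients in $\Q(\eta)$, so we may take $P\in\mathcal O[z,U_0,\dots,U_d]$. Choose $P$ of least total degree in the $U_i$. Let $Q_i\in\mathcal O[[z]]$ be the value of $\partial P/\partial U_i$ at $F$. By minimality the $Q_i$ are not all zero. Let $\varpi^s$ be the largest power of $\varpi$ that divides all of them, and let $q_i$ be the reduction of $Q_i/\varpi^s$ modulo $\varpi$. Each $q_i$ is a rational function, since $F$ is congruent modulo $\varpi^{s+1}$ to one of its partial sums. Let $i_0$ be the largest index with $q_{i_0}\ne0$.

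Take $k$ and $\zeta$ from Lemma~\ref{lem modp}. We choose $k$ so large that $n=2k-2>s$, and that $\zeta$ is neither a zero of $q_{i_0}$ nor a pole of any $q_i$. Let $\Sigma$ be the sum of the terms of $F$ with index less than $n$. Then $F-\Sigma\equiv\eta^nz^{\epsilon n}H_n\pmod{\eta^n\varpi}$, and Taylor's formula gives
\[
\frac{P(z,\Sigma^{[0]},\dots,\Sigma^{[d]})}{\eta^n\varpi^s}\equiv-\sum_{i\le i_0}q_i\cdot\big(z^{\epsilon n}H_n\big)^{[i]}\pmod\varpi .
\]
By Theorem~\ref{thm lead}, the left-hand side has a denominator made of $\Psi_j$ with $j<k$. It lies in $\mathcal O[[z]]$, so its numerator lies in $\mathcal O[z]$. Its reduction is therefore regular at $\zeta$. On the other hand
\[
\big((z-\zeta)^{-1}\big)^{[i]}=(-1)^i(z-\zeta)^{-i-1}
\]
in every characteristic. So the right-hand side has a pole of order exactly $i_0+1$ at $\zeta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor da}]
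Given an equation for $B(x,y)$, divide it by the largest power of $x-2$ that divides all of its coefficients, and set $x=2$. This contradicts Theorem~\ref{thm da}(ii). In higher dimensions, remove the extra bond weights one at a time: divide the equation by the largest possible power of the weight, and then set that weight to zero. What remains is a non-trivial equation for $B(x,y)$.
\end{proof}

\section{Conclusion}
We have shown that the conjectured product is the exact denominator of $H_n$ for all large $n$, and that the anisotropic generating function lies outside the D-algebraic class. Two questions remain open.

First, we have not excluded a finite set of exceptional $n$ in Theorem~\ref{thm main}, and we have not computed a bound for it. The full conjecture is equivalent to the statement that $a_{k,m}(\xi)$ never vanishes. This is clear for $k=2$, where all moves have weight $1$. It is also clear for $m<k$, where $a_{k,m}(x)=(1-(k-1)x)^m$. We expect it to hold in general.

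Second, Theorem~\ref{thm da} does not reach the isotropic series $B(z,z)$. The proof needs a prime at which one bond weight is smaller than the other, and for $\eta=1$ there is none.

\appendix
\section{The proof of Lemma~\ref{lem est}}\label{sec app}
We first bound the cumulants of $Y_r$ by means of the Toda equation. Integrable equations were used to compute cumulants of this kind in \cite{OK}. For a function $g$, define a formal series in $\tau$ by
\[
Z_c=\sum_\lambda\frac{\tau^{|\lambda|}}{h_\lambda^2}\prod_{(i,j)\in\lambda}g(c+j-i),\qquad
\log Z_c=\sum_{j\ge1}F_j(c)\tau^j .
\]
This is a hypergeometric tau function in the sense of Orlov and Scherbin \cite{OS}. For every $g$ it satisfies
\[
\Big(\tau\frac{\partial}{\partial\tau}\Big)^2\log Z_c=\tau\,g(c)\,\frac{Z_{c+1}Z_{c-1}}{Z_c^2}.
\]
Writing $\nabla^2f(c)=f(c+1)-2f(c)+f(c-1)$, this becomes
\begin{equation}\label{eq toda}
j^2F_j(c)=g(c)\,[\tau^{j-1}]\exp\sum_{i\ge1}\nabla^2F_i(c)\,\tau^i .
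\end{equation}
We take $g(c)=(k+c)(k-1+c)/(k+z+c)$ and abbreviate $F_j=F_j(0)$. When $z=r$ and $j<k$, equation \eqref{eq mom} and the hook-content formula show that $j!F_j$ is the $j$th cumulant of $Y_r$. In particular, $F_1$ and $2F_2$ are given by \eqref{eq var} with $z$ in place of $r$.

\begin{lemma}\label{lem cum}
There is an absolute constant $C$ such that $|F_j|\le k^2\big(C/(k+r)\big)^j$ whenever $1\le j\le k/8$ and $|z-r|\le(k+r)/4$.
\end{lemma}
\begin{proof}
For $|c|\le k/4$ we have $|g(c)|\le G=4k^2/(k+r)$. Let $b(\tau)=\sum b_j\tau^j$ solve $b=\tau e^{90b}$, so that $b_j=(90j)^{j-1}/j!\le(90e)^{j-1}$. Put $\delta=k/4-|c|$. We claim that, where $\delta\ge2j$, the function $F_j(c)$ is analytic and
\[
j^2|F_j(c)|\le b_jG^j\delta^{2-2j}.
\]
This is clear for $j=1$. For $i<j$, consider the disc of radius $\delta/(i+1)\ge2$ about $c$. It lies in the region where the claim for $F_i$ applies, and on it $|F_i|\le e^2i^{-2}b_iG^i\delta^{2-2i}$. If an analytic function is bounded by $M$ on a disc of radius $R\ge2$, then $|\nabla^2f|\le3M/R^2$ at the centre, by Cauchy's estimates. Hence
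\[
|\nabla^2F_i(c)|\le12e^2\,b_i(G/\delta^2)^i\le90\,b_i(G/\delta^2)^i .
\]
Substituting this in \eqref{eq toda} proves the claim for $j$. Now take $c=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem est}]
Here $\Delta=e^{\ii u/k}-1$. Put
\[
N=m-kz,\qquad p=\frac{F_1}k,\qquad \tau=\frac{N\Delta}{k(1+p\Delta)},\qquad
\Phi(z)=N\log(1+p\Delta)+F_2\tau^2+F_3\tau^3 .
\]
In the given disc, $p=O(1)$, $Np=O(k^2)$ and $\tau=O((k+r)u/k)$. By Lemma~\ref{lem cum},
\begin{equation}\label{eq Fj}
|F_j\tau^j|\le k^2(C'u/k)^j\qquad(j\le k/8),
\end{equation}
with $C'$ depending only on $K$. Expanding in $u/k$ gives
\[
\Phi=\ii u\,\frac{Np}k-\frac{u^2}2\Big(\frac{Np(1-p)}{k^2}+\frac{2F_2N^2}{k^4}\Big)+O(u^3/k),
\]
which is the stated expansion.

Now set $z=r$, so that $0\le p\le1$. Let $J=2\lceil\sqrt k\,\rceil$, and write
\[
L(t)=\sum_{j=2}^JF_j\tau^jt^j,\qquad e^{L(t)}=\sum_{j\geq0}e_jt^j .
\]
For $j\le J$ we have $e_j=\tau^j\,\E(Y_r-F_1)^j/j!$. By \eqref{eq Fj}, $L=O(\sqrt k)$ on the circle $|t|=k^{1/20}$. So $|e_j|\le e^{O(\sqrt k)}k^{-j/20}$, and $\sum_{j\ge J}|e_j|=O(e^{-\sqrt k})$.

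Expand the function $(1+\Delta Y/k)^N$ about $Y=F_1$, to order $J-1$. For $0\le Y\le k$ its $J$th derivative is at most $(N|\Delta|/k)^J\le|\tau|^J$ in modulus. Since $J$ is even, the expected remainder is at most $|e_J|$. Therefore
\begin{equation}\label{eq taylor}
P_r=(1+p\Delta)^N\sum_{j\ge0}e_j\,\frac{N(N-1)\cdots(N-j+1)}{N^j}+O(e^{-\sqrt k}).
\end{equation}
By Cauchy's formula, the sum in \eqref{eq taylor} equals
\[
\int_{-\pi}^{\pi}e^{L(e^{\ii\psi})}\kappa(\psi)\,d\psi,\qquad
\kappa(\psi)=\frac{N!}{2\pi N^N}\exp(Ne^{\ii\psi}-\ii N\psi).
\]
This kernel satisfies $\int\kappa=1$ and $\int(e^{\ii\psi}-1)\kappa=0$, and it is $O(\sqrt Ne^{-N\psi^2/5})$. On $|t|\le1$, both $L'$ and $L''$ are $O(u^2)$. Thus
\[
e^{L(e^{\ii\psi})-L(1)}=1+L'(1)(e^{\ii\psi}-1)+O\big(u^4\psi^2e^{O(u^2|\psi|)}\big).
\]
As $N\ge k^2/K$ and $u^2=o(k)$, the integral is $e^{L(1)}(1+O(u^4/k^2))$.

Finally, $L(1)=F_2\tau^2+F_3\tau^3+O(u^4/k^2)$ by \eqref{eq Fj}. We also have $|e^{\Phi(r)}|\ge e^{-O(k^{2/5})}$, so the additive error in \eqref{eq taylor} is absorbed in the relative error $O(u^4/k^2)$.
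\end{proof}

\end{document}
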